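\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ve}{\varepsilon}

\title{Simple quasi-states and the Kochen--Specker theorem on \(C^*\)-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a unital \(C^*\)-algebra has a simple quasi-state if and only if it has an irreducible representation of dimension one or two. This extends the Kochen--Specker theorem to all unital \(C^*\)-algebras. The proof shows that a monotone simple quasi-state lives on the space of characters; by Zapolsky's triangle theorem, where it is not additive, the values of the characters fill a triangle. A degree argument then gives a type I algebra, without two-dimensional irreducible representations, carrying a nonlinear Lipschitz simple quasi-state which is linear on every commutative subalgebra.
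\end{abstract}

\section{Introduction and results}

Let \(A\) be a nonzero unital \(C^*\)-algebra, and let \(A_\sa\) be its self-adjoint part. For \(a\in A_\sa\) put \(C(a)=\{f(a)\mid f\in C(\sigma(a),\R)\}\). A \textsl{quasi-state} on \(A\) is a map \(v\colon A_\sa\to\R\) such that:

(i) \(v(a)\ge0\) for \(a\ge0\);

(ii) \(v\) is linear on every \(C(a)\);

(iii) \(v(1)=1\).\\
It is \textsl{simple} if it is multiplicative on every \(C(a)\), that is, if
\[v(a)\in\sigma(a),\qquad v(f(a))=f(v(a)).\]
In quantum mechanics such a map is called a noncontextual assignment of values to observables. We call \(v\) \textsl{strong} if it is linear on every commutative subalgebra, and \textsl{monotone} if \(a\le b\) implies \(v(a)\le v(b)\). A monotone quasi-state is \(1\)-Lipschitz, because \(v(a+t)=v(a)+t\) for \(t\in\R\).

For \(a,b\in A_\sa\) let \(\Pi(a,b)=|v(a+b)-v(a)-v(b)|\), and let \(\Delta(a,b)\subset\R^2\) be the triangle with vertices
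\[(v(a),v(b)),\qquad (v(a),\,v(a+b)-v(a)),\qquad (v(a+b)-v(b),\,v(b)).\]
Zapolsky \cite{Za} proved that when \(A\) is the algebra of continuous functions on a closed manifold and \(v\) is simple, the image of the map \((a,b)\) contains this triangle. We first carry his theorem over to arbitrary algebras. Let \(X\) be the compact, possibly empty, space of characters of \(A\), and let \(q\colon A\to C(X)\) be the evaluation map.

\begin{thm}\label{triangle}
Let \(v\) be a monotone simple quasi-state on \(A\). Then \(X\ne\varnothing\), and \(v=\zeta\circ q\) for a unique simple quasi-state \(\zeta\) on \(C(X)\). If \(\Pi(a,b)\ne0\), then every point of \(\Delta(a,b)\) has the form \((\chi(a),\chi(b))\) for some character \(\chi\) of \(A\).
\end{thm}

Monotonicity cannot be omitted here, see example \ref{germ}. We shall show, however, that it is automatic when \(A\) has no small representations. This yields our main result, in which no continuity is assumed.

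\begin{thm}\label{KS}
A unital \(C^*\)-algebra has a simple quasi-state if and only if it has an irreducible representation of dimension one or two. In that case it has a strong simple quasi-state.
\end{thm}

\begin{rem}
In particular, \(\C\) and \(M_2(\C)\) are the only simple unital \(C^*\)-algebras with a simple quasi-state. The reduced \(C^*\)-algebra of a discrete group has one exactly when the group is amenable, since otherwise this algebra has no finite-dimensional representations. In the language of \cite{IB}, the theorem says precisely when the spectral presheaf of \(A\) has a global section.
\end{rem}

Let us describe what was known. Kochen and Specker \cite{KS} proved that \(M_3(\C)\) has no simple quasi-state. For von Neumann algebras without summands of type \(\mathrm I_1\) or \(\mathrm I_2\) the same conclusion is due to Hamhalter and D\"oring, see \cite[Chapter 7]{Ha} and \cite{Do}. Hamhalter also excluded strong simple quasi-states on simple infinite unital \(C^*\)-algebras \cite{Ha}. These proofs depend on a good supply of projections. As far as we know, the question had remained open for general \(C^*\)-algebras, and even for simple ones.

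There are two difficulties. First, Robert and R\o rdam \cite{RR} showed that an ultraproduct of infinite-dimensional simple unital \(C^*\)-algebras can have a character. Hence no single finite Kochen--Specker configuration can be found in all the algebras in question. Second, a simple quasi-state need not be subadditive \cite{Aa}. Thus it may vanish on each of several positive elements whose sum is \(1\), and one cannot just patch together local copies of \(M_3(\C)\).

Our key condition resembles a principle used in \cite{Za}: two closed sets of quasi-measure one must meet. Its noncommutative form is that the sum of two positive elements on which \(v\) vanishes is never invertible. This is no longer automatic, and most of our work goes into proving it and drawing its consequences.

Theorem \ref{triangle} leaves open whether a strong simple quasi-state can really be nonlinear on the characters. This is a case of the quasi-linearity problem: must a strong quasi-state be linear if \(A\) has no quotient \(M_2(\C)\)? The answer is yes for von Neumann algebras \cite{BW1}, and for quasi-states which are uniformly weakly continuous on the unit ball \cite{BW2}. Example \ref{germ} is an elementary discontinuous counterexample. Combining the triangle with a degree argument, in the manner of \cite{Za}, we obtain one which is as regular in norm as one could ask.

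\begin{thm}\label{example}
There is a separable unital type I \(C^*\)-algebra, all of whose irreducible representations have dimension \(1\) or \(\infty\), with a strong monotone simple quasi-state \(v\) which is not linear. Moreover, \(v(uau^*)=v(a)\) for every unitary \(u\).
\end{thm}

\begin{rem}
The formula \(a+ib\mapsto v(a)+iv(b)\) defines a map on normal elements which is a character on every commutative subalgebra and is invariant under conjugation by unitaries. It is not the restriction of a \(*\)-homomorphism. This contradicts Fritz's conjecture \cite{Fr} that the forgetful functor to almost \(C^*\)-algebras is full.
\end{rem}

\begin{rem}
The idea of lifting an Aarnes quasi-state to a noncommutative algebra is not ours. As we recall it, it underlies Kirchberg's unpublished example of a \(1\)-quasitrace which is not a \(2\)-quasitrace. We have not seen that manuscript, and theorem \ref{example} may overlap with it. Theorems \ref{triangle} and \ref{KS} do not depend on this construction.
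\end{rem}

\section{Definitions and examples}

\subsection{Results used in the proofs}\label{quoted}

We use three results about quasi-states.

(A) The lines of \(\C^3\) cannot be marked so that every orthogonal triple contains exactly one marked line \cite{KS}.

(B) Every quasi-state on a commutative algebra is monotone \cite{Aa}.

(C) If \(M\) is a closed manifold, \(\zeta\) is a simple quasi-state on \(C(M)\), and \(F,G\) are real continuous functions, then the image of \((F,G)\colon M\to\R^2\) contains \(\Delta(F,G)\) \cite[theorem 1.1]{Za}.

The following facts about \(C^*\)-algebras are standard, see \cite{Pe}. If \(\pi\) is irreducible, then \(\pi(aAb)\ne0\) whenever \(\pi(a)\ne0\) and \(\pi(b)\ne0\). By Kadison's transitivity theorem, on any finite-dimensional subspace a self-adjoint operator can be matched by \(\pi(a)\) with \(a\in A_\sa\). The irreducible representations of a hereditary subalgebra \(B\) are obtained by restricting those of \(A\) which do not vanish on \(B\) to their essential subspaces. If \(z=V|z|\) is the polar decomposition in \(A^{**}\), then \(Vc\in A\) for \(c\in\overline{|z|A}\). Finally, the positive elements of the closed ideal generated by \(b\ge0\) are the limits of finite sums \(\sum z_ibz_i^*\).

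We write \(GL_0(A)\) for the identity component of the group of invertible elements.

\subsection{Null elements}

Let \(v\) be a simple quasi-state. An element \(b\ge0\) is \textsl{null} if \(v(b)=0\). We write \(c\ll b\) if \(c\ge0\), \(0\le b\le1\) and \(bc=c\). The following rules hold without any further assumption on \(v\).

(N1) If \(b\) is null, \(f\ge0\) and \(f(0)=0\), then \(f(b)\) is null.

(N2) If \(b,c\ge0\) and \(bc=0\), then \(v(b+c)=v(b)+v(c)\), and at least one of \(b,c\) is null. Indeed, \(b\), \(c\) and \(b+c\) are the positive part, the negative part and the absolute value of \(b-c\).

(N3) If \(c\ll b\) and \(b\) is null, then \(c\) is null. This is (N2) for \(c\) and \(1-b\).

(N4) For a unitary \(u\), the map \(v^u(a)=v(uau^*)\) is a simple quasi-state.

\subsection{Examples of simple quasi-states}

\begin{exam}\label{small}
A character is a strong simple quasi-state. On \(M_2(\C)\), choose one projection from each pair of complementary rank-one projections. For nonscalar \(a\), let \(v(a)\) be the eigenvalue whose eigenprojection was chosen. This defines a strong simple quasi-state, and it can be pulled back to any algebra with quotient \(M_2(\C)\).
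\end{exam}

\begin{exam}\label{sphere}
Aarnes' median quasi-state on the unit sphere in \(\R^3(x,y,z)\) is simple. It vanishes on \(x^2\) and \(y^2\), and equals \(1\) on \(x^2+y^2\), see \cite{Za}. Push it forward by the map \(x^2+iy^2\). We get a nonlinear simple quasi-state on \(C(\D)\), where \(\D\) is the closed unit disk.
\end{exam}

\begin{exam}\label{germ}
Let \(p\) be a projection of infinite rank and corank on a separable Hilbert space. Let \(A\) consist of the operators \(a=\lambda(a)p+\mu(a)(1-p)+k\) with \(k\) compact. If \(a\in A_\sa\) and \(\lambda(a)\ne\mu(a)\), let \(p_a\) be the spectral projection of \(a\) for a small interval about \(\lambda(a)\). It is well defined modulo finite rank, and \(p_a-p\) is compact. Put \(v(a)=\lambda(a)\) if \(p_a\) is defined and \(p_a-p\) has finite rank, and \(v(a)=\mu(a)\) otherwise.

Commuting projections with compact difference differ by finite rank. Hence on each commutative subalgebra \(v\) coincides with one of the characters \(\lambda,\mu\). So \(v\) is strong and simple. It does not factor through \(q\), since it vanishes on every projection which differs from \(p\) by a compact operator of infinite rank, while \(v(p)=1\).
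\end{exam}

\section{Proofs}

\subsection{Proof of theorem \ref{triangle}}

We begin with several forms of monotonicity. Condition (b) below is the intersection principle mentioned in the introduction.

\begin{lemma}\label{criteria}
For a simple quasi-state \(v\) the following are equivalent.

{\rm(a)} \(v\) is monotone.

{\rm(b)} The sum of two null elements is never invertible.

{\rm(c)} If \(b\) is null and \(g\in GL_0(A)\), then \(gbg^*\) is null.

{\rm(d)} There is \(\eta>0\) with the following property: if \(e,c\) are positive contractions, \(e\) is null and \(\|(1-e)c\|<\eta\), then \(v(c)<1\).
\end{lemma}

\begin{proof}
(a)\(\Rightarrow\)(d). Take \(\eta=1/2\) and write \(c=ec+r\). Then \(c^2\le2e^2+2\|r\|^2\), so \(v(c)^2\le2\|r\|^2<1\).

(d)\(\Rightarrow\)(c). Every element of \(GL_0(A)\) is a product of elements close to \(1\). So we may assume that \(\|geg^{-1}-e\|<\eta/2\) for all contractions \(e\). Put \(c=gbg^*\) and \(f_\delta(t)=\min(t/\delta,1)\). The element \(f_\delta(c)\) lies in \(\overline{gbA}\), and \(gf_{\delta'}(b)g^{-1}\) is a bounded left approximate unit for this right ideal as \(\delta'\to0\). Hence \(\|(1-f_{\delta'}(b))f_\delta(c)\|<\eta\) for small \(\delta'\). By (d), \(f_\delta(v(c))<1\), so \(v(c)<\delta\). Since \(\delta\) is arbitrary, \(c\) is null.

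(c)\(\Rightarrow\)(b). Suppose that \(b,c\) are null and \(b+c\) is invertible, and put \(g=(b+c)^{-1/2}\). Then both \(gbg\) and \(gcg=1-gbg\) are null, which is impossible.

(b)\(\Rightarrow\)(a). Suppose that \(a\le a'\) and \(v(a)>v(a')\). The elements \((v(a)-a)_+\) and \((a'-v(a'))_+\) are null, and their sum is at least \(v(a)-v(a')>0\). This contradicts (b).
\end{proof}

For the rest of this subsection \(v\) is monotone. Then the set of null elements is closed, and \(0\le c\le b\) with \(b\) null implies that \(c\) is null.

\begin{lemma}\label{ideal}
If \(b\) is null, then so is every positive element of the closed ideal generated by \(b\).
\end{lemma}

\begin{proof}
It is enough to prove that \(c=b+zbz^*\) is null for every \(z\in A\). Indeed, induction then shows that every sum \(b+\sum z_ibz_i^*\) is null. Approximating \(b\) by \((b-\ve)_+\), we may also assume that \(b\ll b_1\) with \(b_1\) null.

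Suppose that \(t=v(c)>0\). The element \(r=(t-c)_+\) is null, and \(r+c\ge t\). Put \(r'=(1-b_1)r(1-b_1)\). Since \(1-b_1\) is a limit of positive invertible elements, \(r'\) is null by (c). As \(r'b=0\), the sum \(s=r'+b\) is null by (N2). Choose \(\ve>0\) so small that \(g=1+\ve zb\in GL_0(A)\). Then \(gsg^*\) is null.

By (b), the positive element \(gsg^*+b_1\) is not invertible. Hence it annihilates a unit vector \(\xi\) in some representation. This gives
\[b_1\xi=0,\qquad bg^*\xi=0,\qquad r'g^*\xi=0.\]
The first equation implies \(b\xi=0\). The second then reads \(b^2z^*\xi=0\), so \(bz^*\xi=0\). Therefore \(c\xi=0\) and \(g^*\xi=\xi\). The third equation now gives \(\langle r\xi,\xi\rangle=\langle r'\xi,\xi\rangle=0\). This contradicts \(r+c\ge t\).
\end{proof}

\begin{lemma}\label{nil}
If \(b\) is null and \(x^2=0\), then \(b+xx^*\) is null.
\end{lemma}

\begin{proof}
We first show that \(xx^*\) is null. By (N2), one of \(xx^*\) and \(x^*x\) is null. Suppose it is \(x^*x\). Since \(1+nx\in GL_0(A)\), the elements \(n^{-2}(1+nx)x^*x(1+nx)^*\) are null. They converge to \((xx^*)^2\), so \(xx^*\) is null in this case too.

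Let \(I\) be the closed ideal generated by \(b\), and let \(e\) run through an approximate unit of \(I\) consisting of positive contractions. Put
\[s_1=b+x^*x\,e\,x^*x,\qquad s_2=x(1-e)x^*.\]
Then \(s_1\) is null by lemma \ref{ideal}, and \(s_2\le xx^*\) is null. Since \(-s_2\le s_1-s_2\le s_1\), we get \(v(s_1-s_2)=0\). Thus \(d=|s_1-s_2|\) is null.

We have \(s_1s_2=bx(1-e)x^*\to0\), because \(bx\in I\). Hence \(d^2-(s_1+s_2)^2\to0\), and so \(d-(s_1+s_2)\to0\). Consider the positive linear map
\[L(y)=y+xyx^*+xx^*\,y\,xx^*.\]
By lemma \ref{ideal}, \(L(d)\) is null. On the other hand,
\[L(s_1+s_2)\ge b+x(x^*x\,e\,x^*x)x^*+xx^*s_2\,xx^*=b+(xx^*)^3.\]
It follows that \(v(b+(xx^*)^3)\le\|L(d-s_1-s_2)\|\to0\). So \(b+(xx^*)^3\) is null, and the closed ideal it generates contains \(b+xx^*\).
\end{proof}

Let \(J\) be the closed ideal generated by all \(x\) with \(x^2=0\). Every character vanishes on \(J\). If \(\pi\) is irreducible of dimension at least two, choose \(a\in A_\sa\) with \(\pi(a_\pm)\ne0\). Some element of \(a_+Aa_-\) survives under \(\pi\), and its square is zero. Thus \(J=\ker q\).

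By lemma \ref{nil} and induction, \(b+\sum x_ix_i^*\) is null whenever \(b\) is null and \(x_i^2=0\). By lemma \ref{ideal} and continuity, \(b+c\) is therefore null for every positive \(c\in J\). In particular \(1\notin J\), so \(X\ne\varnothing\). For \(a\in A_\sa\) and self-adjoint \(c\in J\) we have
\[a+c-v(a)\le(a-v(a))_++|c|,\]
and the right side is null. Hence \(v(a+c)\le v(a)\), and equality follows by symmetry. So \(v=\zeta\circ q\), where \(\zeta\) is a simple quasi-state on \(C(X)\). It is unique because \(q\) is onto.

It remains to treat the triangle. Let \(\Phi=(q(a),q(b))\colon X\to\R^2\), and let \(\lambda\notin\Phi(X)\). Choose a closed annulus \(\Omega\) centered at \(\lambda\) which contains \(\Phi(X)\). Let \(M\) be the double of \(\Omega\), with inclusion \(\iota\colon\Omega\to M\) and folding map \(r\colon M\to\Omega\). Then \(H\mapsto\zeta(H\circ\iota\circ\Phi)\) is a simple quasi-state on \(C(M)\), for which the two coordinates of \(r\) have the triangle \(\Delta(a,b)\). By (C), \(\Delta(a,b)\subset\Omega\), so \(\lambda\notin\Delta(a,b)\). \qed

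\subsection{Proof of theorem \ref{KS}}

Example \ref{small} gives the existence statements. For the converse, assume throughout this subsection that every irreducible representation of \(A\) has dimension at least three. We shall prove that every simple quasi-state on \(A\) is monotone. Since \(A\) has no characters, theorem \ref{triangle} then shows that there are none.

Call \(y\ge0\) \textsl{thin} if there are \(z_1,z_2\in A\) with
\[z_i^*z_j=\delta_{ij}\,y,\qquad yz_i=0.\]
Unitary conjugates of a thin element \(y\) are thin. So is every positive \(c\in\overline{yAy}\): if \(z_i=V_iy^{1/2}\), use the elements \(V_ic^{1/2}\).

\begin{lemma}\label{thin}
A thin element is null for every simple quasi-state.
\end{lemma}

\begin{proof}
Put \(z_0=y^{1/2}\). For a unit vector \(\xi\in\C^3\) let \(z_\xi=\sum_{i=0}^2\xi_iz_i\) and \(h_\xi=z_\xi z_\xi^*\). The element \(h_\xi\) depends only on the line \(\C\xi\). For an orthonormal basis the three elements \(h_\xi\) are pairwise orthogonal, and their sum is \(h=\sum z_iz_i^*\). If \(v(h)>0\), then by (N2) exactly one of the three is not null. This contradicts (A). So \(h\) is null, and by (N2) so is \(y=h_{(1,0,0)}\).
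\end{proof}

Next we construct a partition of unity with thin supports.

\begin{lemma}\label{partition}
Let \(s\) be a positive contraction and \(B=\overline{sAs}\). There are thin contractions \(y_1,\dots,y_m\in B\) and elements \(c_j=y_jc_j\in B\) such that \(\sum c_jx=x\) for every \(x\in A\) with \(sx=x\).
\end{lemma}

\begin{proof}
Let \(\cI\) be the set of finite sums of elements \(c\in B\) such that \(yc=c\) for some thin contraction \(y\in B\). It is a right ideal of \(B\). It is stable under left multiplication by the unitaries of \(B+\C1\), which span this algebra. So \(\cI\) is a two-sided ideal of \(B\). We claim that it is dense.

Let \(\pi\) be an irreducible representation of \(A\) with \(\pi(B)\ne0\), and let \(H_B\) be the essential subspace of \(\pi(B)\). Choose orthonormal vectors \(\xi_0,\xi_1,\xi_2\) with \(\xi_0\in H_B\) and with each of \(\xi_1,\xi_2\) in \(H_B\) or in \(H_B^\perp\). By transitivity there are self-adjoint \(d\in B\) and \(a\in A\) such that
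\[\pi(d)\xi_0=\xi_0,\quad\pi(d)\xi_1=\pi(d)\xi_2=0,\quad\pi(a)\xi_1=\xi_1,\quad\pi(a)\xi_2=-\xi_2.\]
Put \(d_0=(d-\frac12)_+\in B\) and \(r=(\frac12-d)_+\). Let \(d_1,d_2\) be the positive and negative parts of \(rar\). The elements \(d_0,d_1,d_2\) are pairwise orthogonal, and none is annihilated by \(\pi\).

Choose \(t_1\in d_1Ad_0\) with \(\pi(t_1)\ne0\), and then \(t_2\in d_2A|t_1|\) with \(\pi(t_2)\ne0\). Write \(t_1=V|t_1|\). The element \(y=t_2^*t_2\) lies in \(B\), and it is thin, with \(z_1=Vy^{1/2}\) and \(z_2=t_2\). For small \(\ve\) we have \(\pi((y-\ve)_+)\ne0\). Also \((y-\ve)_+\in\cI\), since \((y-\ve)_+\ll\min(y/\ve,1)\). Thus no irreducible representation of \(B\) vanishes on \(\cI\), which proves the claim.

Take \(s'\in\cI\) with \(\|s-s'\|<1\), and put \(t=(1-s+s')^{-1}s'\in\cI\). If \(sx=x\), then \((1-s+s')x=s'x\), so \(tx=x\). Now write \(t=\sum c_j\) as in the definition of \(\cI\).
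\end{proof}

The next two arguments rest on the fact that a small perturbation of the identity map covers a ball. In \cite{Za} this comes from the degree. In a Banach space we use the inverse function theorem instead.

\begin{lemma}\label{rotation}
Let \(b,s\) be positive contractions with \(bs=0\), and let \(x\in A\) satisfy \(sx=x=xb\). Put \(u=\exp(x-x^*)\). If \(b\) is null for a simple quasi-state, then so is \(ubu^*\).
\end{lemma}

\begin{proof}
Let \(\cG\) be the set of unitaries \(w\) such that \(v(b)=0\) implies \(v(wbw^*)=0\) for \textsl{every} simple quasi-state \(v\). By (N4), \(\cG\) is closed under products. We must show that \(u\in\cG\).

Take \(y_j,c_j\) from lemma \ref{partition}, and note that \(by_j=0\). Consider the closed subspaces
\[E=\{z\in A\mid bz=0,\ zb=z\},\qquad E_j=\{z\in E\mid y_jz=z\}.\]
First let \(z\in E_j\) and \(w=\exp(z-z^*)\). The element \(b+y_j\) acts as the identity on \(z\) from both sides, so it commutes with \(w\):
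\[wbw^*+wy_jw^*=b+y_j.\]
If \(b\) is null, the right side is null by lemma \ref{thin} and (N2). The two terms on the left are orthogonal, so \(wbw^*\) is null. Hence \(w\in\cG\).

To combine these rotations, represent \(A\) faithfully on a Hilbert space \(H\), and let \(p\) be the projection onto \(\ker(1-b)\). Let \(D\) be the \(C^*\)-algebra generated by \(E\). For \(d\in D\) we have \(bd=pd\) and \(db=dp\), as one checks on generators. For a unitary \(U=1+d\) with \(d\in D\) and \(\|d\|<1\), put
\[\Gamma(U)=(1-b)\,d\,b\,(1+bdb)^{-1}=(1-p)\,d\,p\,(1+pdp)^{-1}\in A.\]
Then \(UpH=\{\xi+\Gamma(U)\xi\mid\xi\in pH\}\). Also \(U\) commutes with \(b-p\), so \(UbU^*=b-p+UpU^*\). Therefore \(\Gamma(U)\) determines \(UbU^*\).

For small \(z=(z_1,\dots,z_m)\in\bigoplus E_j\), put \(w_j=\exp(z_j-z_j^*)\) and \(U=w_1\cdots w_m\in\cG\). Since \(U-1=\sum_j(w_j-1)w_{j+1}\cdots w_m\), we have \(\Gamma(U)=\sum_jF_j(z)\), where
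\[F_j(z)=(1-b)(w_j-1)w_{j+1}\cdots w_m\,b\,\big(1+b(U-1)b\big)^{-1}.\]
Here \((1-b)(w_j-1)\in z_jA\) and \(F_j(z)=F_j(z)p\), so \(F_j(z)\in E_j\). Moreover \(F_j(z)=z_j+O(\|z\|^2)\). Thus \(F=(F_1,\dots,F_m)\) is a smooth map from a neighborhood of \(0\) in the real Banach space \(\bigoplus E_j\) to this space, and its derivative at \(0\) is the identity. Its image contains a neighborhood of \(0\).

Now let \(W=\exp((x-x^*)/k)\), with \(k\) a large integer. Since \(x\in E\), the element \(\Gamma(W)\) is defined, and it lies in \(xA\cap E\). Hence
\[\Gamma(W)=\sum_jc_j\Gamma(W),\qquad c_j\Gamma(W)\in E_j.\]
These components tend to \(0\) as \(k\to\infty\). For large \(k\) we therefore have \(\Gamma(W)=\Gamma(U)\) for some \(U\in\cG\) as above. Then \(WbW^*=UbU^*\), so \(W\in\cG\), and \(u=W^k\in\cG\).
\end{proof}

\begin{prop}
Every simple quasi-state \(v\) on \(A\) is monotone.
\end{prop}

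\begin{proof}
We verify condition (d) of lemma \ref{criteria}. Let \(e,c\) be positive contractions, with \(e\) null and \(\|(1-e)c\|<\eta\). The absolute constant \(\eta\) is chosen below.

For \(j=0,\dots,6\) let \(e_j=\varphi_j(e)\), where \(\varphi_j\) equals \(0\) on \([0,2^{-j-2}]\), equals \(1\) on \([2^{-j-1},1]\), and is linear in between. All \(e_j\) are null, and \(e_0\ll e_1\ll\dots\ll e_6\). Put
\[c_0=(c-\tfrac12)_+,\qquad c_1=\min(2c,1),\qquad g=1-(1-e_0)c_1.\]
Since \(1-\varphi_0(t)\le2(1-t)\), we have \(\|g-1\|\le4\eta\). Since \(c_0\ll c_1\), we have \(gc_0=e_0c_0\).

To each \(z\in A\) we associate the elements
\[x=(1-e_5)ze_1,\qquad x'=(e_5-e_2)ze_1,\qquad z'=z-(x-x^*)-(x'-x'^*).\]
They depend real-linearly on \(z\), with norms at most \(5\|z\|\). The map
\[G(z)=\exp(x'-x'^*)\,\exp(x-x^*)\,(1+z')\]
has \(G(0)=1\), and its derivative at \(0\) is the identity. Its second derivative on the unit ball is bounded by an absolute constant. By the inverse function theorem, its image contains a ball about \(1\) whose radius is an absolute constant. Choose \(\eta\) so small that \(g^{-1}\) exists and lies in this ball. Then, for a suitable \(z\),
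\[g^{-1}=u'u(1+z'),\qquad u'=\exp(x'-x'^*),\quad u=\exp(x-x^*).\]

We have \(x+x'=(1-e_2)ze_1\). Using \(e_1e_0=e_0\) and \((1-e_2)e_0=0\), we get \(z'e_0=e_2ze_0\). Hence \(e_3(1+z')e_0=(1+z')e_0\). Since \(c_0=u'u(1+z')e_0c_0\), this means that
\[c_0\ll N,\qquad\text{where }N=u'u\,e_3\,u^*u'^*.\]

It remains to show that \(N\) is null. The element \(e_6\) acts as the identity on \(x'\) from both sides, so it commutes with \(u'\). Thus \(e_6\) is null for \(v^{u'}\), and by (N3) so is \(e_3\). Apply lemma \ref{rotation} to \(v^{u'}\), with \(b=e_3\) and \(s=1-e_4\). It gives \(v(N)=v^{u'}(ue_3u^*)=0\). By (N3), \(c_0\) is null, that is, \(v(c)\le\frac12\).
\end{proof}

This completes the proof of theorem \ref{KS}. \qed

\subsection{Proof of theorem \ref{example}}

The triangle depends continuously on the pair of functions. We use this to turn non-additivity into a nonzero winding number. Identify \(\R^2\) with \(\C\).

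\begin{lemma}\label{degree}
Let \(\zeta\) be a simple quasi-state on \(C(\D)\). Suppose that \(\Pi(F,G)\ne0\), put \(\Phi=F+iG\), and let \(\lambda\) be an interior point of \(\Delta(F,G)\). Then there is a loop \(\gamma\) in \(\D\setminus\Phi^{-1}(\lambda)\) such that \(\Phi\circ\gamma\) has nonzero winding number about \(\lambda\).
\end{lemma}

\begin{proof}
Otherwise \(\Phi-\lambda=|\Phi-\lambda|e^{i\theta}\) for a continuous real function \(\theta\) on the locally path-connected set \(\D\setminus\Phi^{-1}(\lambda)\). Given \(\ve>0\), extend the restriction of \(\theta\) to \(\{|\Phi-\lambda|\ge\ve\}\) to a continuous function \(\theta'\) on \(\D\). Put
\[\Phi'=\lambda+\max(|\Phi-\lambda|,\ve)\,e^{i\theta'}.\]
Then \(\|\Phi'-\Phi\|\le2\ve\), and \(\Phi'\) omits \(\lambda\). By (B), \(\zeta\) is monotone, hence Lipschitz. So for small \(\ve\) the point \(\lambda\) is still interior to the triangle of \((\operatorname{Re}\Phi',\operatorname{Im}\Phi')\). This contradicts theorem \ref{triangle}.
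\end{proof}

We now build an algebra in which these winding numbers are Fredholm indices. Let \(W_n\) be the weighted shift on \(\ell^2(\mathbb N)\) with weights \(\min(j/n,1)\), \(j\ge1\). It is a contraction, it differs from the unilateral shift \(S\) by finite rank, and \(\|[W_n^*,W_n]\|\le2/n\).

Choose trigonometric polynomials \(\gamma_k(z)=\sum_jc_{kj}z^j\), \(k\ge1\), which are uniformly dense among the loops \(S^1\to\D\) and take values in \(\D\). Put
\[T_k=\sum_{j\ge0}c_{kj}W_{n_k}^j+\sum_{j<0}c_{kj}(W_{n_k}^*)^{|j|}.\]
By Sz.-Nagy's dilation theorem, \(\|T_k\|\le1\). The operator \([T_k^*,T_k]\) is compact, and we take \(n_k\) so large that its norm is at most \(1/k\).

Let \(T=\bigoplus T_k\). Let \(\cK\) be the algebra of block diagonal operators whose blocks are compact and tend to zero in norm. Define \(A=C^*(1,T)+\cK\). The image of \(T\) in \(A/\cK\) is a normal contraction, so \(A/\cK=C(Y)\) for a closed set \(Y\subset\D\). An irreducible representation of \(A\) either vanishes on \(\cK\), and is then a character, or is equivalent to the representation on one block. Thus \(A\) is separable and of type I, and \(q\) is the quotient map onto \(C(Y)\).

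Let \(\dot S\) be the image of \(S\) in the Calkin algebra, a unitary with spectrum \(S^1\). Taking the \(k\)-th block modulo compact operators is a homomorphism which vanishes on \(\cK\) and sends \(T\) to \(\gamma_k(\dot S)\). Hence \(\gamma_k(S^1)\subset Y\) for all \(k\), and so \(Y=\D\). Moreover, an element with image \(\Phi\in C(\D)\) is sent to \((\Phi\circ\gamma_k)(\dot S)\).

Let \(\zeta\) be the quasi-state of example \ref{sphere}, and put \(v=\zeta\circ q\). It is simple, monotone, unitarily invariant and nonlinear. Suppose that \(a,b\in A_\sa\) commute and \(\Pi(a,b)\ne0\). Apply lemma \ref{degree} to \(\Phi=q(a+ib)\). Winding numbers are stable under small uniform perturbations, so the loop may be taken to be some \(\gamma_k\). By the Toeplitz index theorem, the \(k\)-th block of \(a+ib-\lambda\) is then a Fredholm operator of nonzero index. But this block is normal, so its index is zero. This contradiction shows that \(v\) is additive on commuting pairs, that is, strong. \qed

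\section{Discussion}

The simple quasi-states form a subset of the compact product \(\prod_a\sigma(a)\), cut out by the closed conditions \(v(f(a))=f(v(a))\). So theorem \ref{KS} implies that an algebra without irreducible representations of dimension at most two contains a \textsl{finite} Kochen--Specker configuration. It would be interesting to bound the size of this configuration in terms of the divisibility numbers of \cite{RR}.

We have not treated quasi-states which are not simple. Theorem \ref{example} and example \ref{germ} show that in the quasi-linearity problem one has to exclude characters as well as two-dimensional representations. Whether every quasi-state is then linear is not decided here. That question includes Kaplansky's problem on quasitraces for such algebras, so a natural first case is that of exact algebras. Lemma \ref{partition} makes no reference to \(v\), and one may hope to use it with Gleason's theorem in place of (A).

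\end{document}
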